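\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Curved commutators and a $T(1)$ theorem]{Curved commutators and a $T(1)$ theorem along polynomials and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a $T(1)$ theorem for discrete singular Radon transforms with variable kernels. It holds for all polynomial mappings, evaluated at integers or at primes, and for all $1<p<\infty$, and it extends the theorem of Ionescu and Wainger beyond convolution operators. In particular, every Calder\'on--Zygmund operator on the line, including the Cauchy integral on a Lipschitz graph, stays bounded when its kernel is sampled along the primes or the cubes. We also characterize by a BMO condition the bounded commutators of discrete Hilbert transforms along polynomial curves in any dimension.
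\end{abstract}

\maketitle

\section{Introduction}

Our goal is to prove two basic non-convolution results of Calder\'on--Zygmund theory for singular integrals along discrete curves and surfaces. They are the $T(1)$ theorem of David and Journ\'e \cite{DJ} and the commutator theorem of Coifman, Rochberg and Weiss \cite{CRW}.

Let $P=(P_1,\dots,P_d):\Z^k\to\Z^d$ be a polynomial mapping with integer coefficients and $P(0)=0$. Let $\alpha_i$ be the degree of $P_i$ and $\gamma_i$ its homogeneous part of top degree. We assume that $\gamma_1,\dots,\gamma_d$ are linearly independent. This is only a normalization: one takes a basis of the dual lattice adapted to the filtration by $\deg(\lambda\cdot P)$, and discards the components that vanish. Put $\gamma=(\gamma_1,\dots,\gamma_d)$ and
\[
\delta_\ell x=(\ell^{\alpha_1}x_1,\dots,\ell^{\alpha_d}x_d),\qquad \rho(x)=\max_i|x_i|^{1/\alpha_i}.
\]
A \emph{$\gamma$-cube} of side $\ell(Q)=\ell$ is a set $Q=x_0+\delta_\ell[0,1)^d$. Each of the $k$ variables may run over the integers or over the primes. That is, we use a weight $\omega(n)=\prod_{i=1}^k\omega_i(n_i)$, where each $\omega_i$ is either identically $1$ or equal to $\log|m|\cdot 1_{\{|m|\text{ prime}\}}$.

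Let $K(x,t)$ be defined for $x\in\R^d$ and $t\in\R^k$ with $|t|\ge1$. Suppose that, for some $0<\sigma\le1$,
\begin{equation}\label{eq:K}
|K(x,t)|\le \frac1{|t|^{k}},\qquad
|K(x,t)-K(x',t')|\le \frac{(\rho(x-x')+|t-t'|)^\sigma}{|t|^{k+\sigma}},
\end{equation}
the second bound being required when $\rho(x-x')+|t-t'|\le|t|/2$. We study
\[
T^Rf(x)=\sum_{1\le|n|\le R}\omega(n)K(x,n)f(x-P(n)),\qquad x\in\Z^d .
\]
For $k=1$ the model case is the Hilbert transform along the curve, and its commutator:
\[
Hf(x)=\sum_{n\ne0}\frac{\omega(n)}{n}f(x-P(n)),\qquad [b,H]f=bHf-H(bf).
\]

In the continuous setting both questions have been studied. Greenblatt \cite{Gr} proved a $T(1)$ theorem for singular Radon transforms. For the Hilbert transform $H_\gamma$ along a monomial curve, Bongers, Guo, Li and Wick \cite{BGLW} showed that
\begin{equation}\label{eq:bglw}
\|[b,H_\gamma]\|_{L^p\to L^p}\lesssim\|b\|_{\BMO_\gamma},\qquad 1<p<\infty,
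\end{equation}
where $\BMO_\gamma$ is defined with $\gamma$-cubes. The converse was obtained by Oikari \cite{O} for the parabola, by Li, Martikainen and Oikari \cite{LMO} in the plane, and by Li and Zeng \cite{LZ} in all dimensions.

The discrete theory rests on the circle method and has mostly concerned convolution operators. When $K$ does not depend on $x$, the $\ell^2$ theory goes back to Arkhipov and Oskolkov \cite{AO}, and boundedness for all $1<p<\infty$ is the theorem of Ionescu and Wainger \cite{IW}. See \cite{MST} for variational estimates and \cite{MT,Tr} for the primes. Stein and Wainger \cite{SW99} treated on $\ell^2$ a class of operators which still commute with translations in part of the variables. The sparse bounds of Culiuc, Kesler and Lacey \cite{CKL} and of Anderson, Hu and Roos \cite{AHR} lead to upper bounds for commutators when the sum runs over the integers. We know of no earlier boundedness criterion for kernels as in \eqref{eq:K}, and of no lower bound for these commutators.

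Our approach is to regard the arithmetic as a Schur multiplier. After the circle method, the kernel of $T^R$ becomes a series whose terms are a continuous kernel times a piece of the singular series. Tao \cite{Tao} used his major arc sampling theorem to transfer Fourier multipliers to the lattice. We observe that his factorization needs no translation invariance in the real variable, so it transfers any band-limited operator. For the lower bound we follow \cite{LZ} in taking several steps along the curve and absorbing an error term. Their change of variables has no lattice counterpart, and we replace it by a spectral gap.

The main results are as follows.

\begin{thm}\label{thm:T1}
Let $K$ satisfy \eqref{eq:K}. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sup_R\|T^R\|_{\ell^p\to\ell^p}<\infty$ for some $p\in(1,\infty)$.
\item[(ii)] $\sup_R\|T^R\|_{\ell^p\to\ell^p}<\infty$ for all $p\in(1,\infty)$.
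\item[(iii)] Uniformly over $\gamma$-cubes $Q$ with $\ell(Q)\ge1$,
\[
\int_Q\Big|\int_{1\le|t|\le\ell(Q)}K(x,t)\ud t\Big|+\Big|\int_{1\le|t|\le\ell(Q)}K(x+\gamma(t),t)\ud t\Big|\ud x\lesssim|Q|.
\]
\end{enumerate}
If $\gamma(t)\neq0$ for $t\ne0$, as is the case for all curves, then {\rm(i)} may be replaced by the boundedness of the untruncated operator $T^\infty$.
\end{thm}

Condition (iii) contains no arithmetic. In particular, boundedness along the primes is equivalent to boundedness along the integers. In one dimension we obtain the following.

\begin{cor}\label{cor:CZ}
Let $\cK(x,y)$ be a standard Calder\'on--Zygmund kernel on $\R$, let $a\ge1$ be odd, and let $1<p<\infty$. The operator
\[
f\mapsto\sum_{n\ne0}\omega(n)\,n^{a-1}\,\cK(x,x-n^a)f(x-n^a)
\]
is bounded on $\ell^p(\Z)$ if and only if $\cK(x,y)1_{|x-y|\ge1}$ defines a bounded operator on $L^2(\R)$. This holds whenever $\cK$ is the kernel of an $L^2$ bounded operator.
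\end{cor}

For example, by \cite{CMM}, for every Lipschitz function $A:\R\to\R$ the Cauchy integral along the primes,
\[
\sum_{|n|\text{ prime}}\frac{f(x-n)\log|n|}{n+i(A(x)-A(x-n))},
\]
is bounded on $\ell^p(\Z)$ for all $1<p<\infty$. So are the Calder\'on commutators along the primes, and the analogous operators along the cubes.

For commutators let $k=1$, write $Hf=\mathsf k*f$, and let $\Gamma\subset\Z^d$ be the subgroup generated by the support of $\mathsf k$. It can be proper, as for $P(n)=(n,n^2)$, and $H$ acts on each coset separately. Define
\[
\|b\|_{\BMO_P}=\sup_X\frac1{|X|}\sum_{x\in X}|b(x)-b_X|,\qquad b_X=\frac1{|X|}\sum_{x\in X}b(x),
\]
where $X$ runs over the nonempty intersections of a $\gamma$-cube with a coset of $\Gamma$.

\begin{thm}\label{thm:comm}
Let $k=1$ and suppose that some $\alpha_i$ is odd. Then, for $1<p<\infty$ and every $b:\Z^d\to\C$,
\[
\|[b,H]\|_{\ell^p\to\ell^p}\approx\|b\|_{\BMO_P}.
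\]
\end{thm}

The oddness assumption cannot be dropped; see Remark \ref{rem:even}. Our constants depend on $P$, $p$ and $\sigma$. We do not treat maximal truncations, or curves that vary with $x$.

\section{Preliminaries}

We write $e(u)=e^{2\pi iu}$, $|\alpha|=\sum_i\alpha_i$ and $\alpha_*=\max_i\alpha_i$. For an operator, $\|\cdot\|_p$ is its norm on $\ell^p(\Z^d)$ or $L^p(\R^d)$. The spectrum of a function is the support of its Fourier transform. Fix a smooth even function $0\le\eta\le1$ that equals $1$ on $[-\frac12,\frac12]^d$ and is supported in $[-1,1]^d$. Fix also a smooth radial function $\phi$ on $\R^k$ that equals $1$ for $|t|\le1$ and vanishes for $|t|\ge2$.

For $j\ge1$ put $K_j(x,t)=K(x,t)(\phi(2^{-j}t)-\phi(2^{1-j}t))$ and
\begin{align*}
T_jf(x)&=\sum_n\omega(n)K_j(x,n)f(x-P(n)),\\
\cT_jF(x)&=\int K_j(x,t)F(x-\gamma(t))\ud t .
\end{align*}
For all values of the variables,
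\begin{equation}\label{eq:Kj}
\begin{split}
|K_j(x,t)|&\lesssim2^{-jk},\\
|K_j(x,t)-K_j(x',t')|&\lesssim2^{-j(k+\sigma)}(\rho(x-x')+|t-t'|)^\sigma .
\end{split}
\end{equation}
The transposed kernel $K_j(x+\gamma(t),t)$ obeys the same bounds with exponent $\sigma/\alpha_*$. Since $\sum_{|n|\le N}\omega(n)\lesssim N^k$, any operator of either form whose kernel is $O(2^{-jk})$ and supported in $|t|\lesssim2^j$ has norm $O(1)$ for every $p$. Hence $T^R-\sum_{j\le J}T_j$ is uniformly bounded when $2^J\le R<2^{J+1}$.

Split $[-2^{j+1},2^{j+1})^k$ into $L^k$ equal boxes $I$ and choose $t_I\in I$. Then
\begin{equation}\label{eq:step}
K_j(x,t)=\sum_IK_j(x,t_I)1_I(t)+O(2^{-jk}L^{-\sigma}).
\end{equation}
For any box $I\subset[-2^{j+1},2^{j+1}]^k$, let $M_I$ and $\cM_I$ be the convolution operators on $\Z^d$ and $\R^d$ with multipliers
\[
m_I(\xi)=2^{-jk}\sum_{n\in I}\omega(n)e(-\xi\cdot P(n)),\qquad v_I(\theta)=2^{-jk}\int_Ie(-\theta\cdot\gamma(t))\ud t .
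\]

For $r\in(\mathbb Q/\Z)^d$ let $q(r)$ be its order. Let $G(r)$ be the average of $e(-r\cdot P(n))$ over $n\in(\Z/q\Z)^k$, where the prime variables are restricted to units. Here $q$ may be any multiple of $q(r)$. The major arcs at scale $j$ are
\[
\mathfrak M_B=\{r+\theta:\ q(r)\le j^B,\ |\delta_{2^j}\theta|\le j^B\}.
\]
We need the standard output of the circle method.

\begin{lem}\label{lem:circle}
The following hold uniformly in $j$ and $I$.
\begin{enumerate}
\item[(a)] There is $c=c(P)>0$ with $|G(r)|\lesssim q(r)^{-c}$ and $|v_I(\theta)|\lesssim(1+|\delta_{2^j}\theta|)^{-c}$.
\item[(b)] For all $A$ and $B$, $m_I(r+\theta)=G(r)v_I(\theta)+O(j^{-A})$ on $\mathfrak M_B$.
\item[(c)] For every $A$ there is $B$ such that $m_I=O(j^{-A})$ outside $\mathfrak M_B$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound for $v_I$ is van der Corput's estimate \cite[Proposition 2.1]{SW01}, since the $\gamma_i$ are independent. For the mapping formed by all monomials $n^\beta$ up to a given degree, the rest is in \cite[Sections 3--4]{Tr}. Namely, (a) is the Gauss sum estimate, (b) follows from the Siegel--Walfisz theorem, and (c) follows from the Weyl--Vinogradov inequality and Dirichlet's principle. The logarithmic weights are handled by partial summation.

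To pass to $P$, write $\xi\cdot P(n)=\sum_\beta\xi_\beta n^\beta$. By independence and descending induction on the degree, a fixed nonzero multiple of $\xi_i$ is an integer combination of the $\xi_\beta$ with $|\beta|\ge\alpha_i$. Thus rational approximations to the $\xi_\beta$ yield approximations to $\xi$ of the required quality, and $q(r)$ is comparable to the common denominator of the $r_\beta$. Finally, $\theta\cdot(P-\gamma)=O(j^B2^{-j})$ on $I$ in case (b).
\end{proof}

Next we recall the results of \cite[Theorems 1.6 and 1.7]{Tao}, which refine \cite{IW} and the sampling principle of \cite{MSW}.

\begin{thm}[Tao]\label{thm:tao}
Let $1<p_0<\infty$ and $\kappa\ge1$. There is $C$ with the following property. Let $S$ be a set of pairwise coprime integers in $[2,q_*]$, where $q_*\ge2$. Let $\Sigma$ consist of those $r$ for which $q(r)$ divides a product of at most $\kappa$ elements of $S$, and let $0<\eps\le q_*^{-C}$. If the functions $F_r\in L^{p_0}(\R^d)$ have spectrum in $[-\eps,\eps]^d$, then
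\begin{equation}\label{eq:sample}
\Big\|\sum_{r\in\Sigma}e(r\cdot x)F_r(x)\Big\|_{\ell^{p_0}(\Z^d)}\approx
\Big\|\sum_{r\in\Sigma}e(r\cdot y)F_r(z)\Big\|_{L^{p_0}(\ud z\ud y)} .
\end{equation}
Here $z\in\R^d$, and $y$ is uniformly distributed modulo a common denominator of $\Sigma$. If moreover $\widehat{F_r}(\theta)=\eta(\theta/\eps)\widehat f(r+\theta)$, then the left side is $\lesssim\|f\|_{\ell^{p_0}}$. The constants depend only on $p_0,\kappa,d,\eta$.
\end{thm}

Fix $p\in(1,\infty)$, and choose $p_0\ne p$ so that $p$ lies between $2$ and $p_0$. Let $\nu>0$ be a small parameter, on which implied constants may depend. We use the denominators of \cite{IW}. For $s\ge0$ consider the largest power not exceeding $2^s$ of each prime up to $2^s$. Form $S$ by multiplying together the powers of the primes up to $2^{\nu s/2}$, and keeping the others as separate elements. Let $\Sigma_s$ be the resulting set $\Sigma$, with $\kappa=\lceil2/\nu\rceil+1$, and put $\Sigma_{-1}=\emptyset$.

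The sets $\Sigma_s$ increase, $\Sigma_s$ contains every $r$ with $q(r)\le2^s$, and the elements of $S$ have logarithm $O(2^{\nu s})$. Put
\[
u_s=\lceil C_02^{\nu s}\rceil,\qquad\eps_s=2^{-u_s},\qquad j_s=10u_s .
\]
For $C_0$ large, Theorem \ref{thm:tao} applies to both $\Sigma_s$ and $\Sigma_{s-1}$ with $\eps=\eps_s$, and the cubes $r+[-\eps_s,\eps_s]^d$, $r\in\Sigma_s$, are disjoint. For an operator $U$ on $\R^d$ with continuous kernel, define a matrix on $\Z^d$ by
\[
U^{[s]}(x,y)=g_s(x-y)U(x,y),\qquad g_s(h)=\sum_{r\in\Sigma_s\setminus\Sigma_{s-1}}G(r)e(r\cdot h).
\]
The following transference is the key step. It does not require $U$ to be a convolution.

\begin{lem}\label{lem:key}
Suppose that the kernel $U(x,y)$ is bounded by some multiple of $(1+|x-y|)^{-d-1}$ and has spectrum in $[-\eps_s/2,\eps_s/2]^{2d}$. Then $\|U^{[s]}\|_{p_0}\lesssim\|U\|_{p_0}$ and
\[
\|U^{[s]}\|_p\lesssim2^{-c_ps}\max(\|U\|_2,\|U\|_{p_0}),
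\]
where $c_p>0$ does not depend on $\nu$.
\end{lem}

\begin{proof}
Let $f$ be finitely supported and let $\widehat{F_r}(\theta)=\eta(\theta/\eps_s)\widehat f(r+\theta)$. The cutoff equals $1$ on the spectrum of $U(x,\cdot)$, so $UF_r(x)=\sum_yU(x,y)e(-r\cdot y)f(y)$. Therefore
\[
U^{[s]}f(x)=\sum_{r\in\Sigma_s\setminus\Sigma_{s-1}}G(r)e(r\cdot x)\,UF_r(x).
\]
Each $UF_r$ has spectrum in $[-\eps_s,\eps_s]^d$, and $q(r)>2^{s-1}$ in this sum. Plancherel's theorem and Lemma \ref{lem:circle}(a) give $\|U^{[s]}\|_2\lesssim2^{-cs}\|U\|_2$.

Now let $\Sigma$ be $\Sigma_s$ or $\Sigma_{s-1}$. The function $\sum_{r\in\Sigma}G(r)e(r\cdot y)UF_r(z)$ arises from $\sum_{r\in\Sigma}e(r\cdot y)F_r(z)$ in two steps. We apply $U$ in the variable $z$, and we average the translations $y\mapsto y-P(n)$ over the residues $n$ used to define $G$. The second step is a contraction on $L^{p_0}$. Using \eqref{eq:sample} in both directions, we get
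\[
\Big\|\sum_{r\in\Sigma}G(r)e(r\cdot x)UF_r(x)\Big\|_{\ell^{p_0}}
\lesssim\|U\|_{p_0}\Big\|\sum_{r\in\Sigma}e(r\cdot x)F_r(x)\Big\|_{\ell^{p_0}}\lesssim\|U\|_{p_0}\|f\|_{\ell^{p_0}} .
\]
Subtract the two sums and interpolate.
\end{proof}

Let $\chi_s$ be the operator on $\R^d$ with multiplier $\eta(8\theta/\eps_s)$. We next approximate a single scale in the manner of Bourgain \cite{Bou}.

\begin{lem}\label{lem:approx}
Let $A>0$. If $\nu$ is small enough, then for all $j\ge1$ and all boxes $I\subset[-2^{j+1},2^{j+1}]^k$,
\[
M_I=\sum_{s:\,j_s\le j}(\cM_I\chi_s)^{[s]}+E_I,\qquad\|E_I\|_p\lesssim j^{-A}.
\]
\end{lem}

\begin{proof}
We may take $j$ large. Let $s_*$ be the largest $s$ in the sum, so that $2^{s_*}\approx j^{1/\nu}$ and $\eps_{s_*}\ge2^{-j/10}$. Lemma \ref{lem:key} gives $\|E_I\|_{p_0}\lesssim\log j$. By interpolation it suffices to show $\|E_I\|_2\lesssim j^{-A'}$ for a prescribed $A'$.

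The multiplier of $(\cM_I\chi_s)^{[s]}$ is
\[
\sum_{r\in\Sigma_s\setminus\Sigma_{s-1}}G(r)v_I(\xi-r)\eta(8(\xi-r)/\eps_s).
\]
Replacing $\eps_s$ by $\eps_{s_*}$ changes it only where $|\xi-r|\ge\eps_{s_*}/16$. By Lemma \ref{lem:circle}(a) the change is $O(2^{-cj/2})$. After this replacement the sum over $s$ equals
\[
\sum_{r\in\Sigma_{s_*}}G(r)v_I(\xi-r)\eta(8(\xi-r)/\eps_{s_*}),
\]
and at most one term is nonzero.

Take $B=1/(2\nu)$. If $\xi=r+\theta\in\mathfrak M_B$, then $r\in\Sigma_{s_*}$ and the sum equals $G(r)v_I(\theta)$, so Lemma \ref{lem:circle}(b) applies. If $\xi\notin\mathfrak M_B$, the sum is $O(j^{-cB})$ by (a). For small $\nu$ this is $O(j^{-A'})$, and so is $m_I(\xi)$ by (c).
\end{proof}

Finally we need the continuous estimate. It is of the type proved in \cite{Gr}. We include a proof under our hypotheses, using the Littlewood--Paley method of \cite{DR}.

\begin{lem}\label{lem:cont}
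Assume condition {\rm(iii)} of Theorem \ref{thm:T1}. For every $1<q<\infty$, the operators $\sum_{J_0\le j\le J_1}\cT_j$ are bounded on $L^q(\R^d)$ uniformly in $1\le J_0\le J_1$.
\end{lem}

\begin{proof}
All sums in $j$ are over $[J_0,J_1]$. Let $\Phi_j$ have multiplier $\eta(\delta_{2^j}\xi)$ and put $\Delta_j=\Phi_{j-1}-\Phi_j$. Then
\[
\cT_j=\cS_j+\sum_{l,l'\ge0}\Delta_{j-l}\cT_j\Delta_{j-l'},\qquad
\cS_j=\cT_j\Phi_j+\Phi_j\cT_j-\Phi_j\cT_j\Phi_j .
\]

By \eqref{eq:Kj} and its transposed version, the kernel of $\cS_j$ is bounded by a multiple of $2^{-j|\alpha|}(1+2^{-j}\rho(x-y))^{-D}$ for every $D$. It is also H\"older continuous at scale $2^j$ in both variables, with the same decay. So $\cS=\sum_j\cS_j$ has a standard kernel on $(\R^d,\rho)$. Moreover $\cS_j1=\cT_j1$ and $\cS_j^t1=\cT_j^t1$.

Let $Q$ have side $\ell$. If $2^j>\ell$, then $|\cS_j1_Q|\lesssim(\ell/2^j)^{|\alpha|}$. If $2^j\le\ell$, then $\int_Q|\cS_j(1-1_Q)|\lesssim2^j\ell^{-1}|Q|$. Up to $O(1)$, the sum $\sum_{2^j\le\ell}\cT_j1$ is a difference of two integrals $\int_{1\le|t|\le2^i}K(x,t)\ud t$ with $2^i\le\ell$. Cover $Q$ by cubes of side $2^i$ and apply (iii). This gives $\int_Q|\cS1_Q|\lesssim|Q|$, and the same holds for $\cS^t$. The $T(1)$ theorem on spaces of homogeneous type \cite{DJS} now gives $\|\cS\|_q\lesssim1$.

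By \eqref{eq:step} and Lemma \ref{lem:circle}(a),
\[
\|\cT_j\Delta_{j-l}\|_2\lesssim L^{-\sigma}+L^k2^{-cl}.
\]
A suitable $L$ makes this $O(2^{-c'l})$ with $c'>0$, and the same argument applies to $\cT_j^t$. By orthogonality,
\[
\Big\|\sum_j\Delta_{j-l}\cT_j\Delta_{j-l'}\Big\|_2\lesssim2^{-c'\max(l,l')} .
\]
For $q\ge2$ we also have
\[
\Big\|\Big(\sum_j|\cT_jF_j|^2\Big)^{1/2}\Big\|_{L^q}\lesssim\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_{L^q}.
\]
Indeed, $|\cT_jF_j|^2$ is dominated by an average of $|F_j|^2$ along $\gamma$, so this follows by duality from the maximal theorem along $\gamma$ \cite[Chapter XI]{St}. Transposition gives the case $q<2$. The Littlewood--Paley inequalities then bound $\sum_j\Delta_{j-l}\cT_j\Delta_{j-l'}$ on every $L^q$, uniformly in $l,l'$. Interpolate and sum over $l,l'$.
\end{proof}

\section{Proof of the main results}

\subsection{The $T(1)$ theorem}
Assume (iii) and fix $p$. Apply \eqref{eq:step} with $L=\lceil j^{2/\sigma}\rceil$. Let $a_I$ be the result of applying the multiplier $\eta(2^{j/2}\theta)$ to $2^{jk}K_j(\cdot,t_I)$. By \eqref{eq:Kj},
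\[
|a_I|\lesssim1,\qquad|a_I-2^{jk}K_j(\cdot,t_I)|\lesssim2^{-\sigma j/2}.
\]
Consequently, for every $q$,
\begin{equation}\label{eq:freeze}
\Big\|T_j-\sum_Ia_IM_I\Big\|_q+\Big\|\cT_j-\sum_Ia_I\cM_I\Big\|_q\lesssim j^{-2}.
\end{equation}
Use Lemma \ref{lem:approx} with $A=2+2k/\sigma$. With $I$ running over the boxes at scale $j$, we have
\begin{align*}
\sum_{j\le J}\sum_Ia_IM_I&=\sum_{j\le J}\sum_Ia_IE_I+\sum_{s\ge0}U_s^{[s]},\\
U_s&=\sum_{j_s\le j\le J}\sum_Ia_I\cM_I\chi_s .
\end{align*}
The first sum on the right has norm $\lesssim\sum_jj^{2k/\sigma-A}\lesssim1$.

For $j\ge j_s$ the spectrum of $a_I$ lies in $[-\eps_s/8,\eps_s/8]^d$. So the kernel of $U_s$ satisfies the hypotheses of Lemma \ref{lem:key}. By \eqref{eq:freeze} and Lemma \ref{lem:cont}, $\|U_s\|_2+\|U_s\|_{p_0}\lesssim1$. Hence $\|U_s^{[s]}\|_p\lesssim2^{-c_ps}$, and summing over $s$ proves (ii).

Clearly (ii) implies (i). Assume (i), and let $Q$ have side $\ell\ge1$. Let $Q^*$ be a cube of side $O(\ell)$ so large that, at all lattice points within distance $d$ of $Q$,
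\begin{align*}
T^\ell1_{Q^*}(x)&=\sum_{1\le|n|\le\ell}\omega(n)K(x,n),\\
(T^\ell)^t1_{Q^*}(x)&=\sum_{1\le|n|\le\ell}\omega(n)K(x+P(n),n).
\end{align*}
By H\"older's inequality, both sums have bounded mean modulus over these points.

Three changes, each of size $O(1)$, turn these sums into the integrals in (iii). First, we may replace $P$ by $\gamma$ because $\rho(P(n)-\gamma(n))\lesssim|n|^{1-1/\alpha_*}$. Second, we may replace sums by integrals. By \eqref{eq:step}, with $L$ a large power of $j$, and Lemma \ref{lem:circle}(b) at $\xi=0$, the error at scale $j$ is $O(j^{-2})$. Third, by \eqref{eq:K} we may move $x$ a bounded distance. This proves (iii).

Finally, if $\gamma$ vanishes only at $0$, then $\rho(P(n))\approx|n|$ for large $n$. Near $Q$, the difference $T^\infty1_{Q^*}-T^\ell1_{Q^*}$ then involves only $\ell<|n|\lesssim\ell$ and is $O(1)$. The same is true for the transposes. So boundedness of $T^\infty$ implies (iii). It follows from (ii) by letting $R\to\infty$. \qed

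\begin{proof}[Proof of Corollary \ref{cor:CZ}]
Take $P(n)=n^a$ and $K(x,t)=at^{a-1}\cK(x,x-t^a)$. A constant multiple of $K$ satisfies \eqref{eq:K}. After a change of variables, the inner integrals in (iii) become
\[
\int_{1\le|x-y|\le|Q|}\cK(x,y)\ud y\qquad\text{and}\qquad\int_{1\le|x-y|\le|Q|}\cK(y,x)\ud y .
\]
By \cite{DJ}, condition (iii) is thus equivalent to the $L^2$ boundedness of the truncated operator. The last assertion follows from Cotlar's inequality.
\end{proof}

\subsection{The upper bound for commutators}
From now on $k=1$ and $\alpha_i$ is odd for some fixed $i$. Every large value of $P_i$ is attained only once, so $\mathsf k(P(n))=\omega(n)/n$ for large $|n|$. No nonzero linear functional vanishes at infinitely many of the points $P(n)$. Hence $\Gamma$ has finite index.

Let $\|b\|_{\BMO_P}\le1$. It suffices to work on one coset of $\Gamma$. Extend $b$ from this coset to $\R^d$ by making it constant on the translates of a bounded fundamental domain. Values at points a bounded distance apart differ by $O(1)$. The usual comparison of means over nested cubes gives
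\begin{equation}\label{eq:log}
\|b\|_{\BMO_\gamma}\lesssim1,\qquad|b(x)-b(y)|\lesssim\log(2+\rho(x-y)).
\end{equation}
The function $b_s=\chi_sb$ also satisfies \eqref{eq:log}, and $\|b-b_s\|_\infty\lesssim u_s$.

Write $H_j$ and $\cH_j$ for $T_j$ and $\cT_j$ when $K=1/t$. This kernel satisfies (iii). The function $2^jK_j$ has bounded variation uniformly in $j$, so it is an integral of indicators of intervals against a measure of mass $O(1)$. Lemma \ref{lem:approx}, with $A=4$ and $\nu<c_p$, gives
\begin{gather*}
\sum_{j\le J}H_j=\sum_{j\le J}E_j+\sum_{s\ge0}W_s^{[s]},\\
\|E_j\|_p\lesssim j^{-4},\qquad W_s=\sum_{j_s\le j\le J}\cH_j\chi_s .
\end{gather*}

We have $|g_s|\le\eps_s^{-d}$, and $\eps_s\ge2^{-j/10}$ when $j_s\le j$. So the kernel of $E_j$ is $O(\rho(h)^{-D})$ for every $D$ in the region $\rho(h)\ge C2^j$. Partition $\Z^d$ into cubes of side $C2^j$. On two adjacent cubes, $b$ is within $O(j)$ of a constant. For the other pairs we use the decay of the kernel and \eqref{eq:log}. Thus
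\[
\|[b,E_j]\|_p\lesssim j\|E_j\|_p+2^{-j}\lesssim j^{-3}.
\]

For the main terms, observe that
\begin{equation}\label{eq:split}
[b,W_s^{[s]}]=[b-b_s,W_s^{[s]}]+[b_s,W_s]^{[s]} .
\end{equation}
The first term has norm $\lesssim u_s2^{-c_ps}$ by Lemmas \ref{lem:cont} and \ref{lem:key}. The kernel of $[b_s,W_s]$ also satisfies the hypotheses of Lemma \ref{lem:key}. With $\cH=\sum_{j_s\le j\le J}\cH_j$,
\[
[b_s,W_s]=[b_s,\cH]\chi_s+\cH[b_s,\chi_s].
\]
By \eqref{eq:log}, the last term has norm $O(u_s)$ on every $L^q$.

It remains to bound $[b_s,\cH]$. Choose $\Theta\in C_c^\infty(\R)$ with $\Theta(\gamma_i(t))=\phi(t)$. The kernel of $\cH$ is that of $H_\gamma$ multiplied by a difference of two dilates of $\Theta(x_i-y_i)$. By Fourier inversion, $[b_s,\cH]$ is an integral, against a measure of mass $O(1)$, of conjugates of $[b_s,H_\gamma]$ by modulations. After rescaling the coordinates, \eqref{eq:bglw} gives $\|[b_s,\cH]\|_q\lesssim1$.

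Therefore \eqref{eq:split} has norm $\lesssim u_s2^{-c_ps}\lesssim2^{(\nu-c_p)s}$, which is summable. The terms $n=\pm1$ of $H$ are covered by \eqref{eq:log}. Letting $J\to\infty$ gives $\|[b,H]\|_p\lesssim1$.

\begin{rem}\label{rem:even}
If all the $\alpha_i$ are even, then $\cH_j=0$, and so $\|H_j\|_p=\|E_j\|_p\lesssim j^{-4}$. The function $b=\log^2(2+\rho)$ varies by $O(j^2)$ on each cube of side $C2^j$. Hence $[b,H]$ is bounded, although the mean oscillation of $b$ over $\gamma$-cubes is unbounded.
\end{rem}

\subsection{The lower bound for commutators}
Suppose that $\|[b,H]\|_p\le1$. The matrix entries $(b(x)-b(y))\mathsf k(x-y)$ have modulus at most $1$, so
\begin{equation}\label{eq:small}
|b(x+h)-b(x)|\le C_h\qquad(x\in\Z^d,\ h\in\Gamma).
\end{equation}
By Lemma \ref{lem:circle}(a), only finitely many $r$ satisfy $|G(r)|=1$. Fix a positive integer $D$ such that $Dr=0$ for all of them and $D\Z^d\subset\Gamma$. Put $\tau=1/(100d)$ and $q=\min(p,p')$, and let $N=2^j$ be large.

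\emph{Step 1: a single scale.}
Since $\gamma_i$ is a bijection of $\R$, we can choose $0\le\Theta\in C_c^\infty(\R)$ so that $\psi(t)=\Theta(\gamma_i(t))/t$ is supported in $(1,2)$ and has integral $1$. Let
\[
\mu(h)=c_N\,\mathsf k(h)\,\Theta(h_i/N^{\alpha_i}),
\]
where $c_N$ makes $\mu$ a probability measure. It is supported on the points $P(n)$ with $N\le n\le2N$, where it equals $c_N\omega(n)N^{-1}(\psi(n/N)+O(1/N))$. Thus $c_N\to1$. Fourier inversion of $\Theta$ shows, as above, that $\|[b,\mu*]\|_p\lesssim1$. By transposition, the reflection $\tilde\mu(h)=\mu(-h)$ satisfies $\|[b,\tilde\mu*]\|_{p'}\lesssim1$.

\emph{Step 2: a spectral gap.}
We claim that there is $\beta<1$ such that, for all large $N$,
\begin{equation}\label{eq:gap}
|\widehat\mu(\xi)|\le\beta\qquad\text{for }\xi\notin D^{-1}\Z^d+\delta_{1/N}[-\tau/2,\tau/2]^d .
\end{equation}
Otherwise there are such frequencies $\xi_N$ with $|\widehat\mu(\xi_N)|\to1$ along a sequence $N\to\infty$. By Lemma \ref{lem:circle}(b),(c) and partial summation, $\xi_N=r_N+\delta_{1/N}\theta_N$ with
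\[
\widehat\mu(\xi_N)=G(r_N)\int\psi(t)e(-\theta_N\cdot\gamma(t))\ud t+o(1).
\]
By (a), $q(r_N)$ and $\theta_N$ are bounded. Along a subsequence $r_N=r$ and $\theta_N\to\theta$. Then $|G(r)|=1$, and $\theta\cdot\gamma$ is constant on an interval. So $Dr=0$ and $\theta=0$, a contradiction.

\emph{Step 3: many steps along the curve.}
Let $\Lambda$ be convolution with $(\mu+\tilde\mu)/2$, whose multiplier is $\lambda=\operatorname{Re}\widehat\mu$. Put
\[
\zeta(\xi)=\sum_{r\in D^{-1}\Z^d}\eta(\delta_N(\xi-r)/\tau).
\]
For a large even integer $m$ write $\Lambda^m=U+V$, where $U$ and $V$ have multipliers $\lambda^m\zeta$ and $\lambda^m(1-\zeta)$. In what follows, only the constants denoted by $C_m$ depend on $m$.

By \eqref{eq:gap}, $\|V\|_2\le\beta^m$. The kernel with multiplier $\zeta$ has $\ell^1$ norm $O(1)$, so $\|V\|_1\lesssim1$. Hence $\|V\|_q\lesssim\beta^{cm}$ for some $0<c\le1$.

The kernel of $U$ is $U(h)=\int_{\T^d}\lambda^m\zeta\cos(2\pi\xi\cdot h)\ud\xi$, where $\lambda^m\zeta\ge0$. Since $\lambda(\xi)\ge1-C|\delta_N\xi|^2$, we obtain
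\begin{equation}\label{eq:U}
\begin{gathered}
U(0)\gtrsim m^{-d/2}N^{-|\alpha|},\\
|U(h)-U(0)|\le2\pi d\tau\,U(0)\qquad(h\in D\Z^d,\ \rho(h)\le N).
\end{gathered}
\end{equation}

\emph{Step 4: testing and absorption.}
Let $Q$ have side $N$, and let $X$ be its intersection with a coset of $D\Z^d$. Thus $|X|\approx N^{|\alpha|}$. Let $f$ be $1_X$ times a fixed smooth bump, rescaled to $Q$ and supported in it. We can arrange that
\[
0\le f\le1,\qquad\sum f\ge|X|/4,\qquad\|\widehat f\|_{L^1(\T^d)}\lesssim1 .
\]
Subtract a constant from $b$ so that $\sum bf=0$. For $x\in X$, \eqref{eq:U} gives
\[
\Big|[b,U]f(x)-U(0)b(x)\sum f\Big|\le2\pi d\tau\,U(0)\Big(|b(x)|\sum f+\sum|b|f\Big).
\]
By H\"older's inequality and the choice of $\tau$,
\[
\|[b,U]f\|_{\ell^q(X)}\ge\tfrac18U(0)|X|\,\|b\|_{\ell^q(X)}\gtrsim m^{-d/2}\|b\|_{\ell^q(X)} .
\]
Next, $\|Vf\|_\infty\le\beta^m\|\widehat f\|_{L^1}$, so
\[
\|[b,V]f\|_{\ell^q(X)}\le\|bVf\|_{\ell^q(X)}+\|V(bf)\|_{\ell^q}\lesssim\beta^{cm}\|b\|_{\ell^q(X)} .
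\]
Finally,
\[
[b,\Lambda^m]f=\sum_{l=0}^{m-1}\Lambda^{m-1-l}[b,\Lambda]\Lambda^lf .
\]
We have $|\Lambda^lf|\le1$. Both $\Lambda^lf$ and its images under $[b,\mu*]$ and $[b,\tilde\mu*]$ are supported in a cube of side $C_mN$. Step 1 and H\"older's inequality therefore give $\|[b,\Lambda^m]f\|_{\ell^q}\le C_m|X|^{1/q}$. Altogether,
\[
m^{-d/2}\|b\|_{\ell^q(X)}\lesssim C_m|X|^{1/q}+\beta^{cm}\|b\|_{\ell^q(X)} .
\]
Fix $m$ so large that the last term can be absorbed. Then the mean oscillation of $b$ on $X$ is $O(1)$.

Consider the coset of $\Gamma$ containing $X$. Each of its points in $Q$ lies within a bounded distance of $X$. By \eqref{eq:small}, the same bound holds on the intersection of $Q$ with this coset. Every large cube lies in a cube of comparable side $2^j$, and cubes of bounded side are handled directly by \eqref{eq:small}. Hence $\|b\|_{\BMO_P}\lesssim1$, which completes the proof of Theorem \ref{thm:comm}. \qed

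\end{document}
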